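\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\vt}{v_{tet}}
\newcommand{\vo}{v_{oct}}

\begin{document}

\title{Volume per Cusp of Hyperbolic 3-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct non-orientable hyperbolic 3-manifolds with $n$ cusps and volume less than $(3.3831\dots)n$ for every $n\geq 4$. Agol conjectured that the least volume per cusp of an orientable manifold tends to $3.6638\dots$, and our examples show that this is false once orientability is dropped. They also lower the Adams--Sherman bound on the number of ideal tetrahedra needed for $n$ cusps from $4n-4$ to $\frac{10}{3}n-2$. For orientable manifolds, we prove that a hyperbolic complement of $n$ curves lying in fibers of a surface bundle has volume at least $(3.6638\dots)n$, whatever the genus of the fiber. This is sharp for every $n$. Agol's conjecture for arbitrary orientable manifolds remains open.
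\end{abstract}

\maketitle

\section{Introduction}

A hyperbolic 3-manifold with many cusps has large volume, and it takes many ideal tetrahedra to build one. Both minimal costs grow linearly in the number of cusps. This paper concerns the rates of growth. Hyperbolic manifolds are taken to be connected, complete and of finite volume, and a compact manifold with torus boundary is called hyperbolic if its interior is.

\begin{definition}
Let $m(n)$ be the least volume of a hyperbolic 3-manifold with $n$ cusps, orientable or not. Let $\sigma(n)$ be the least number of ideal hyperbolic tetrahedra from which such a manifold can be built. The corresponding minima over orientable manifolds are $m_{or}(n)$ and $\sigma_{or}(n)$.
\end{definition}

We write $\vt=1.01494\dots$ and $\vo=3.66386\dots$ for the volumes of the regular ideal tetrahedron and octahedron. In \cite{Ad88}, Adams proved that $m(n)\geq n\vt$. In \cite{AS}, Adams and Sherman determined $\sigma(n)$ and $\sigma_{or}(n)$ for $n\leq5$, and proved that
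\[
2n-1\leq\sigma(n)\leq\sigma_{or}(n)\leq 4n-4 \qquad (n\geq5).
\]
The values of $m_{or}(n)$ for $n=1,2,4$ were found in \cite{CM}, \cite{Ag10} and \cite{Yo13}.

For large $n$, the standard example is the $(n-1)$-fold cyclic cover $\mathbb{W}_n$ of the Whitehead link complement over one component. It has $n$ cusps and is made of $n-1$ regular ideal octahedra. Following an observation of Venzke about these covers, Agol conjectured in \cite{Ag10} that
\[
\lim_{n\to\infty}\frac{m_{or}(n)}{n}=\vo .
\]
Their volume is still the smallest known for orientable manifolds with many cusps (see \cite[Section 5]{Yo26}). We know of no earlier family, orientable or not, that improves asymptotically on either $\vo$ per cusp or four tetrahedra per cusp.

In Section 2, we show that neither rate is optimal for $m(n)$ and $\sigma(n)$.

\begin{theorem}\label{main}
Let $n=3j+k+1$ with $j\geq1$ and $k\geq0$. There is a non-orientable hyperbolic 3-manifold with $n$ cusps that has volume $10j\vt+k\vo$ and is made of $10j+4k$ ideal tetrahedra. Consequently, for all $n\geq4$,
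\[
m(n)<\tfrac{10}{3}\vt\, n=(3.3831\dots)n
\qquad\text{and}\qquad
\sigma(n)\leq\tfrac{10}{3}n-2 .
\]
In particular, $\limsup m(n)/n<\vo$.
\end{theorem}

A second family improves on $\mathbb{W}_n$ for small $n$ as well.

\begin{theorem}\label{small}
For all $n\geq3$, we have $m(n)\leq(n-2)\vo$ and $\sigma(n)\leq4n-8$.
\end{theorem}

The construction is the belted sum of Adams \cite{Ad85}. Pieces bounded by totally geodesic thrice-punctured spheres can be glued without changing their geometry, so their volumes add. In a non-orientable piece, a puncture can be capped by a cusp whose cross-section is a M\"obius band. We find a piece, made from a single ideal cube, with two such cusps on the same boundary sphere. Gluing along that sphere closes up two cusps at once.

In Sections 3 and 4, we turn to orientable manifolds and prove Agol's conjectured rate for a class that contains every $\mathbb{W}_n$.

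\begin{definition}
Let $N$ be a bundle over the circle whose fiber is a compact connected surface of negative Euler characteristic, possibly with boundary. A link in the interior of $N$ is a \emph{level link} if each of its components lies in a fiber.
\end{definition}

\begin{theorem}\label{level}
Let $L$ be a level link with $n$ components in an orientable surface bundle $N$. If the exterior $M$ of $L$ is hyperbolic, then $\vol(M)\geq n\vo$.
\end{theorem}

\begin{corollary}\label{cor}
Let $n\geq2$. Among the $n$-cusped hyperbolic exteriors of level links in orientable surface bundles with at most one boundary torus, the least volume is $(n-1)\vo$. It is attained by $\mathbb{W}_n$.
\end{corollary}

In \cite{Ag03}, Agol computed the volumes of the level links that come from paths of pants decompositions. In \cite{CRY}, volumes of related links were bounded in terms of distances in the pants graph, with constants depending on the surface. Theorem \ref{level} has the sharp constant and puts no condition on how the curves intersect. The examples of Theorem \ref{main} show that it fails for non-orientable fibers (Remark \ref{klein}). We do not prove Agol's conjecture for all orientable manifolds, and we do not determine the exact growth rates of $m(n)$ and $\sigma(n)$.

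\section{Volume per Cusp of Non-orientable Manifolds}

\begin{definition}
A \emph{block} is a complete finite volume hyperbolic 3-manifold whose boundary consists of two totally geodesic thrice-punctured spheres, called its \emph{top} and \emph{bottom}, and all of whose cusps meet the boundary.
\end{definition}

A horospherical cross-section of a cusp of a block is a compact flat surface with geodesic boundary. It has one boundary circle for each puncture that lies in the cusp. It is therefore an annulus if the cusp contains two punctures, and a M\"obius band if the cusp contains one. The next lemma is the gluing principle of \cite{Ad85}, which does not require orientability.

\begin{lemma}\label{glue}
Pair off the boundary spheres of a finite collection of blocks, and choose a bijection between the punctures of each pair. These bijections are induced by isometries. If the result of gluing by the isometries is connected, it is a hyperbolic 3-manifold whose volume is the sum of the volumes of the blocks. Its cusp cross-sections are obtained by joining the annuli and M\"obius bands according to the bijections.
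\end{lemma}

\begin{proof}
A thrice-punctured sphere has only one complete hyperbolic structure of finite area, the double of an ideal triangle. So every bijection of punctures is induced by an isometry. Gluing totally geodesic boundaries by isometries gives a hyperbolic structure, and it remains to check completeness.

The two boundary circles of a flat annulus with geodesic boundary have equal length. We can therefore choose the cross-sections in all the blocks so that every boundary circle has the same small length $\epsilon$. Each puncture has exactly one horocycle of length $\epsilon$, so the gluing maps match these circles. The cross-sections fit together into closed horospherical surfaces, and the structure is complete.
\end{proof}

We also need to keep track of triangulations. Let $h$ be a puncture of a thrice-punctured sphere. There is one simple geodesic from $h$ to itself, and one from $h$ to each other puncture. These three geodesics cut the sphere into two ideal triangles, each with two of its sides identified. We call this the \emph{folded triangulation based at $h$}. An isometry that matches base punctures matches the folded triangulations.

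\begin{lemma}\label{cube}
There is a block $C$ of volume $5\vt$ whose cusps are
\begin{enumerate}
\item two M\"obius bands, both meeting the top;
\item an annulus with both ends on the bottom;
\item an annulus $h$ running from the top to the bottom.
\end{enumerate}
It is made of five regular ideal tetrahedra, which induce the folded triangulations based at $h$ on the top and bottom.
\end{lemma}

\begin{proof}
Take the regular ideal cube, whose dihedral angles are $\pi/3$. Label the top vertices $p,x,q,y$ in cyclic order, and label the vertices directly below them $u,r,v,s$, respectively. Glue the four side faces in pairs by the maps
\[
f\colon (p,x,r,u)\mapsto(p,u,s,y),\qquad
g\colon (q,x,r,v)\mapsto(q,v,s,y).
\]
These are restrictions of symmetries of the cube, namely rotations of order three about the long diagonals through $p$ and through $q$. The twelve edges fall into four classes:
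\[
px\xrightarrow{\,f\,}pu\xrightarrow{\,f\,}py,\qquad
qx\xrightarrow{\,g\,}qv\xrightarrow{\,g\,}qy,
\]
\[
ru\xrightarrow{\,f\,}sy\xleftarrow{\,g\,}rv,\qquad
su\xleftarrow{\,f\,}rx\xrightarrow{\,g\,}sv .
\]
In each class, the middle edge lies on two side faces, while the first and last edges lie on an unglued face. So three wedges of angle $\pi/3$ are glued in a row, with total angle $\pi$. The quotient $C$ is thus a hyperbolic manifold with totally geodesic boundary. Choose small horoballs at the vertices, invariant under the symmetries of the cube. They are matched by $f$ and $g$, so $C$ is complete.

The top face has $px$ identified with $py$ and $qx$ identified with $qy$. It becomes a sphere with the three punctures $p$, $q$ and $\{x,y\}$. The bottom face has $ru$ identified with $rv$ and $su$ identified with $sv$. It becomes a sphere with the three punctures $r$, $s$ and $\{u,v\}$. The classes of vertices in $C$ are
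\[
\{p\},\qquad\{q\},\qquad\{r,s\},\qquad h=\{x,y,u,v\}.
\]
Counting the punctures in each class gives the stated list of cusps.

Finally, the cube is the union of the tetrahedron $xyuv$ and four corner tetrahedra at $p,q,r,s$, and all five are regular. The face diagonals of this subdivision are those that join two vertices of $h$, so $f$ and $g$ respect them. The diagonals $xy$ and $uv$ give the folded triangulations based at $h$.
\end{proof}

We use two more blocks, each made from one octahedron. The first is the familiar piece of the Whitehead link complement (see \cite{Ag03}, \cite{Ag10}).

\begin{lemma}\label{oct}
There are blocks $A$ and $B$, each of volume $\vo$ and made of four ideal tetrahedra, with the following properties.
\begin{enumerate}
\item The cusps of $A$ are an annulus with both ends on the top, an annulus with both ends on the bottom, and an annulus $h$ running from top to bottom. Both boundary spheres have the folded triangulation based at $h$.
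\item The cusps of $B$ are a M\"obius band meeting the top, a M\"obius band meeting the bottom, and two annuli running from top to bottom. Both boundary spheres are triangulated as the double of an ideal triangle.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the regular ideal octahedron, with poles $a,b$ and equatorial vertices $1,2,3,4$ in cyclic order. Cut it into four tetrahedra around the axis $ab$. Every edge of the octahedron lies on exactly one of the faces $a12$, $a34$, $b23$, $b41$. Glue these faces as follows:
\begin{align*}
A\colon&\quad (a,1,2)\mapsto(a,4,3),\qquad (b,2,3)\mapsto(b,1,4);\\
B\colon&\quad (a,1,2)\mapsto(a,3,4),\qquad (b,2,3)\mapsto(b,4,1).
\end{align*}
In both cases the edges are identified in pairs, with total angle $\pi$, and the gluing maps are restrictions of symmetries. As in Lemma \ref{cube}, the quotients are complete with totally geodesic boundary.

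In $A$, each of the faces $a23$ and $a41$ has its two sides at $a$ identified, and the two faces are joined along their third sides. They form a thrice-punctured sphere with a folded triangulation, in which two punctures come from $a$. The same holds for $b12$ and $b34$. The vertex classes are $\{a\}$, $\{b\}$ and $h=\{1,2,3,4\}$, which gives (1).

In $B$, the faces $a23$ and $a41$ are joined along all three sides. They form a sphere with punctures $a$, $\{1,3\}$ and $\{2,4\}$. The same holds for $b12$ and $b34$, with $b$ in place of $a$. The vertex classes are $\{a\}$, $\{b\}$, $\{1,3\}$ and $\{2,4\}$, which gives (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Double $C$ along its top to obtain a piece $C'$. The two M\"obius bands double to two Klein bottle cusps, which miss the boundary of $C'$. The other cusps of $C'$ are arranged exactly as in $A$. Each boundary sphere carries both ends of one annulus, and an annulus $h$ joins the two spheres.

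Arrange $j$ copies of $C'$ and $k$ copies of $A$ in a cycle. Glue consecutive pieces so that the punctures lying in the annuli $h$ are matched. By Lemma \ref{glue}, the result is a hyperbolic manifold of volume $10j\vt+k\vo$. It has three kinds of cusp. There are $2j$ Klein bottles inside the copies of $C'$. At each of the $j+k$ spheres between consecutive pieces, two annuli close up into one cusp. Lastly, all the annuli $h$ join into one cusp. The total is
\[
2j+(j+k)+1=n .
\]
The manifold is non-orientable, since it has a Klein bottle cusp. The gluings match the folded triangulations, so it is triangulated by $10j+4k$ ideal tetrahedra.

For a given $n\geq4$, choose $k\in\{0,1,2\}$. The number of tetrahedra is then
\[
\frac{10(n-1)+2k}{3}\leq\frac{10}{3}n-2,
\]
and the volume is
\[
\tfrac{10}{3}\vt(n-1)+k\left(\vo-\tfrac{10}{3}\vt\right)
<\tfrac{10}{3}\vt(n-1)+0.57<\tfrac{10}{3}\vt\,n. \qedhere
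\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
Arrange $n-2$ copies of $B$ in a cycle. Glue the bottom of each to the top of the next, matching $b$ with $a$, $\{1,3\}$ with $\{1,3\}$, and $\{2,4\}$ with $\{2,4\}$. Each gluing creates one Klein bottle cusp, and the annuli form two more cusps. The triangulation of a thrice-punctured sphere as a doubled triangle is preserved by all its isometries. We obtain a manifold with $n$ cusps, volume $(n-2)\vo$ and $4n-8$ tetrahedra.
\end{proof}

\begin{remark}\label{klein}
Consider the central tetrahedron $xyuv$ of $C$. Its faces $xyu$ and $xyv$ form a once-punctured Klein bottle $K$, and so do its faces $xuv$ and $yuv$. The corner tetrahedra at $p$ and $q$ are cones over two M\"obius bands in the upper copy of $K$. Those at $r$ and $s$ together form a cone over an annulus in the lower copy. Thus $C$ is $K\times[0,1]$ with two one-sided curves removed from the top and one two-sided curve removed from the bottom. If $k=0$ and all the gluings are by the identity, the manifold of Theorem \ref{main} is the complement of a level link in $K\times S^1$. The link has $3j$ components, and its volume is $10j\vt<3j\vo$.
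\end{remark}

\section{Volume of Filling Pairs}

In this section and in the proofs of the next, all surfaces and 3-manifolds are compact and orientable. If the boundary of $X$ is a union of tori, let $V(X)$ be $\vt$ times the simplicial volume of $(X,\partial X)$. We use three known results.

\begin{enumerate}
\item[(F1)] If $X$ is hyperbolic, then $V(X)=\vol(X)$. The invariant $V$ is additive under disjoint union, is unchanged by cutting along $\pi_1$-injective tori, and does not increase under Dehn filling (\cite[Chapter 6]{Th}, \cite{Gr}, \cite{So}).

\item[(F2)] Let $X$ be hyperbolic, and let $F\subset X$ be a properly embedded two-sided $\pi_1$-injective surface whose components have negative Euler characteristic. Let $D_FX$ be the result of cutting $X$ along $F$ and then doubling along the copies of $F$. Then $\vol(X)\geq\frac12V(D_FX)$ (Agol, Storm and Thurston \cite[Theorem 9.1]{AST}).

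\item[(F3)] Let $Y$ be a pared manifold whose boundary outside the parabolic locus is nonempty and incompressible. Suppose that $Y$ is acylindrical and is not the pared product of a pair of pants with an interval. Then $Y$ has a finite volume hyperbolic structure with totally geodesic boundary (Thurston, see \cite{Mo}), and its volume is at least $-\chi(Y)\vo$ (Miyamoto \cite[Theorem 4.2]{Mi}).
\end{enumerate}

\begin{definition}
Let each of $P$ and $Q$ be a union of disjoint simple closed curves in the interior of a surface $S$. With $S^1=\mathbb{R}/\mathbb{Z}$, let $X(S;P,Q)$ be the exterior of the link $(P\times\{0\})\cup(Q\times\{\frac12\})$ in $S\times S^1$.

We call $(P,Q)$ a \emph{filling pair} on $S$ if the following hold.
\begin{enumerate}
\item The surface $S$ is connected with $\chi(S)<0$, and $P$ and $Q$ are transverse with at least one crossing.
\item Every complementary region of $P\cup Q$ is either a disk with at least four sides or a collar of a boundary circle of $S$.
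\item No two components of $P$ are isotopic, and no two components of $Q$ are isotopic.
\end{enumerate}
\end{definition}

Condition (3) follows from the other two if no disk region has exactly four sides. Indeed, an annulus between two components would be a union of disk regions, and an Euler characteristic count would force all of them to be quadrilaterals. We write $|P|$ for the number of components of $P$.

\begin{remark}\label{mono}
By (F1), two operations do not increase $V(X(S;P,Q))$. The first is deleting components of $Q$, which is a Dehn filling. The second is replacing $S$ by a subsurface that contains $P\cup Q$ and whose boundary curves are homotopically nontrivial in $S$. This amounts to cutting along $\pi_1$-injective tori and discarding some of the pieces.
\end{remark}

\begin{lemma}\label{euler}
If $(P,Q)$ is a filling pair on $S$, then $X(S;P,Q)$ is hyperbolic, with volume at least $-2\chi(S)\vo$.
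\end{lemma}

\begin{proof}
There are no bigons, so $P$ and $Q$ are in minimal position. The union $P\cup Q$ is connected, so each of their components crosses the other family. Hence all these components are essential, non-peripheral and pairwise non-isotopic. An essential simple closed curve that has zero intersection number with both $P$ and $Q$ is peripheral.

Let $Y=S\times[0,\frac12]$. Take as parabolic locus $\partial S\times[0,\frac12]$ together with annular neighborhoods of $P\times\{0\}$ and $Q\times\{\frac12\}$. This is a pared manifold, and the rest of its boundary is incompressible. Consider an incompressible annulus in $Y$ whose boundary misses the parabolic locus. If it joins the two ends of the product, then its core has zero intersection number with $P$ and $Q$, so it is parallel to a component of $\partial S\times[0,\frac12]$. Otherwise it is parallel to an annulus in one end, which contains at most one parabolic annulus by (3). So $Y$ is acylindrical. Since $X(S;P,Q)$ is the double of $Y$, the lemma follows from (F3).
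\end{proof}

This bound is too weak for our purposes, since $|P|$ can be as large as $-\frac32\chi(S)$. The missing volume comes from the following case.

\begin{lemma}\label{antiprism}
Let $(P,Q)$ be a filling pair on a closed surface $S$ whose complementary regions are two octagons. Then $\vol(X(S;P,Q))>6\vo$.
\end{lemma}

\begin{proof}
Cut $S\times S^1$ into the four prisms $O\times[0,\frac12]$ and $O\times[\frac12,1]$, where $O$ runs over the two octagons. The link meets each prism in eight disjoint edges. These are the four $P$-sides of one octagonal face and the four $Q$-sides of the other. Shrinking them to ideal vertices turns the prism into an ideal square antiprism.

The remaining edges are identified in classes of four. A vertical edge lies over a crossing, where four corners of octagons meet. A horizontal edge lies over a segment of $P\cup Q$, which has two sides, and each side has a prism above and a prism below.

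Realize each antiprism as the symmetric right-angled ideal square antiprism. Its volume is
\[
8\left(\Lambda(3\pi/8)+\Lambda(\pi/8)\right)=6.023\dots,
\]
where $\Lambda$ is the Lobachevsky function \cite[Section 6.8]{Th}. The angles around each edge sum to $2\pi$. Every face pairing is the restriction of one of the eight symmetries preserving both square faces, so symmetrically chosen horoballs are matched and the structure is complete. Its volume is $24.09\dots$, whereas $6\vo=21.98\dots$.
\end{proof}

\begin{lemma}\label{piece}
Let $W$ be a connected surface with $\chi(W)<0$, and let $\partial_0W$ be a union of $j\geq1$ of its boundary circles. Let $\alpha$ be a nonempty union of disjoint essential arcs with endpoints on $\partial_0W$, such that $\partial_0W\cup\alpha$ is connected. Let $DW$ and $D\alpha$ be the doubles along $\partial_0W$. Then
\[
V\bigl(X(DW;\partial_0W,D\alpha)\bigr)\geq2j\vo .
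\]
\end{lemma}

\begin{proof}
By Remark \ref{mono}, we may discard arcs. If $j=1$, keep a single arc. If $j\geq2$, keep $j-1$ arcs that join the circles of $\partial_0W$ in the pattern of a tree. Let $W'$ be a regular neighborhood of $\partial_0W\cup\alpha$ in $W$. Its double $DW'$ is a regular neighborhood of $\partial_0W\cup D\alpha$, so these curves form a filling pair on $DW'$.

Suppose that $j=1$. Then $W'$ is a pair of pants, and its two new boundary circles are nontrivial because the arc is essential. Since $\chi(DW')=-2$, Remark \ref{mono} and Lemma \ref{euler} give the lower bound $4\vo$.

Now suppose that $j\geq2$. Then $W'$ is planar and has one new boundary circle. If this circle is nontrivial in $W$, we again pass to $DW'$. As $\chi(DW')=-2(j-1)$, we get the lower bound $4(j-1)\vo\geq2j\vo$.

Otherwise the new circle bounds a disk. Then $W$ is a sphere with $j$ holes, and $j\geq3$ because $\chi(W)<0$. The curves form a filling pair on the closed surface $DW$, and the complementary regions are two disks with $4(j-1)$ sides each. If $j\geq4$, Lemma \ref{euler} gives the lower bound $4(j-2)\vo\geq2j\vo$. If $j=3$, the regions are octagons and Lemma \ref{antiprism} applies.
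\end{proof}

We can now bound volume by the number of curves. The method of cutting a circle bundle along vertical surfaces and counting arcs in the pieces was used by Rodr\'iguez-Migueles \cite{RM} for lifts of closed geodesics. Repeated use of (F2), which is how this lemma will be applied, appears in \cite{Yo13}.

\begin{lemma}\label{count}
If $(P,Q)$ is a filling pair on $S$, then $\vol(X(S;P,Q))\geq2|P|\vo$.
\end{lemma}

\begin{proof}
Put $X=X(S;P,Q)$ and $F=X\cap(P\times S^1)$. Each component of $F$ is an annulus with one hole for each crossing of the corresponding curve with $Q$. So it has negative Euler characteristic.

Let $W$ be a component of $S$ cut along $P$, so that $\chi(W)<0$. Let $\partial_0W$ be the union of the $j(W)$ boundary circles that come from $P$, and let $\alpha=Q\cap W$. The arcs of $\alpha$ are essential, since there are no bigons. The union $\partial_0W\cup\alpha$ is connected, since its complementary regions in $W$ are disks and collars. Cutting $X$ along $F$ leaves one piece for each $W$. This piece is $W\times S^1$ with neighborhoods of $\partial_0W\times\{0\}$ and $\alpha\times\{\frac12\}$ removed.

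We claim that $F$ is incompressible. A compressing disk $D$ would lie in one of these pieces. Since $W\times S^1$ has incompressible boundary, $\partial D$ bounds a disk $D'$ in $\partial_0W\times S^1$. This disk misses the essential curves $\partial_0W\times\{0\}$. As $\partial D$ is essential in $F$, the disk $D'$ must contain an endpoint of an arc of $\alpha\times\{\frac12\}$. Now $W\times S^1$ is irreducible, so $D\cup D'$ bounds a ball, and the arc lies in that ball. It is then homotopic into the boundary, fixing its endpoints. Projecting to $W$ shows that an arc of $\alpha$ is inessential, which is a contradiction. By the loop theorem, $F$ is $\pi_1$-injective.

Doubling the piece over $W$ along its copies of $F$ gives $X(DW;\partial_0W,D\alpha)$. Every curve of $P$ has two sides, so $\sum_Wj(W)=2|P|$. By Lemma \ref{euler}, (F2) and Lemma \ref{piece},
\[
\vol(X)\geq\frac12\sum_W2j(W)\vo=2|P|\vo. \qedhere
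\]
\end{proof}

\section{Volume per Cusp of Level Links}

To prove Theorem \ref{level}, we stretch each curve upward through the fibers until just before the first curve that crosses it. We then cut along fibers, so that each curve is counted by Lemma \ref{count} in exactly one piece. Here two curves \emph{cross} if their geometric intersection number in the fiber surface is positive.

\begin{proof}[Proof of Theorem \ref{level}]
Let $\Sigma$ be the fiber, and assume $n\geq1$. Move the components of $L$ into distinct fibers, and identify the base circle with $\mathbb{R}/n\mathbb{Z}$ so that these are the fibers over the integers. In the infinite cyclic cover $\Sigma\times\mathbb{R}$, the link lifts to curves $c_j\subset\Sigma\times\{j\}$ for $j\in\mathbb{Z}$. Since $M$ is hyperbolic, each $c_j$ is essential and non-peripheral in $\Sigma$.

Give the fibers of $N$ smoothly varying hyperbolic metrics with geodesic boundary. Let $c_j(t)$ be the geodesic in $\Sigma\times\{t\}$ in the isotopy class of $c_j$. After an isotopy of $L$ within the fibers, we have $c_j=c_j(j)$.

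We first observe the following.
\begin{itemize}
\item[$(*)$] If $j<j'$ and $c_j$ is isotopic to $c_{j'}$ in $\Sigma$, then some $c_l$ with $j<l<j'$ crosses $c_j$.
\end{itemize}
If not, take $j'$ as small as possible for the given $j$. The curves $c_j(t)$ with $j\leq t\leq j'$ sweep out an annulus whose interior misses the lifted link. This annulus joins essential curves in two different cusps of the infinite cyclic cover of $M$, which is impossible in a quotient of $\mathbb{H}^3$.

Let $k(j)$ be the least $k>j$ such that $c_k$ crosses $c_j$. To see that it exists, suppose otherwise. By periodicity, none of the curves $c_j,c_{j+n},c_{j+2n},\dots$ is crossed by a later curve. A family of pairwise non-crossing curves on $\Sigma$ contains only finitely many isotopy classes, so two of these curves are isotopic. This contradicts $(*)$. Note that $k(j+n)=k(j)+n$.

Consider the annuli
\[
E_j=\bigcup\left\{c_j(t): j-\tfrac13\leq t\leq k(j)-\tfrac23\right\}.
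\]
If $j<j'$ and the ranges of $t$ for $E_j$ and $E_{j'}$ overlap, then $j'<k(j)$. In that case $c_j$ and $c_{j'}$ do not cross, and by $(*)$ they are not isotopic, so their geodesic representatives are disjoint in every fiber. Hence the annuli $E_j$ are pairwise disjoint. They descend to $n$ disjoint embedded annuli in $N$ whose cores are the components of $L$. We may therefore regard $M$ as the complement of thin neighborhoods of these annuli.

Let $F$ be the intersection of $M$ with the $n$ fibers over the integers. Each component of $F$ is a piece of $\Sigma$ cut along disjoint simple closed geodesics. So it has negative Euler characteristic and is $\pi_1$-injective in $N$, and hence in $M$. Thus (F2) applies to $F$.

The annuli meet the slab $\Sigma\times[i-1,i]$ in three ways.
\begin{enumerate}
\item Those with $j<i<k(j)$ run all the way through. Let $S_i$ be $\Sigma$ cut along the corresponding curves.
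\item Those with $k(j)=i$ enter from the bottom and stop. Let $P_i$ be the union of the corresponding curves.
\item The annulus $E_i$ begins in the slab and leaves through the top.
\end{enumerate}
The part of $M$ in the slab is therefore $S_i\times[i-1,i]$, with neighborhoods of $P_i$ removed from the bottom and of $c_i$ removed from the top. Its double along the copies of $F$ is $X(S_i;P_i,c_i)$. By (F2),
\[
\vol(M)\geq\frac12\sum_{i=1}^nV\bigl(X(S_i;P_i,c_i)\bigr).
\]

Suppose that $P_i$ is nonempty, and represent all the curves by geodesics in one fiber. The components of $P_i$ are disjoint and pairwise non-isotopic, and each of them crosses $c_i$. Let $S_i'\subset S_i$ be a regular neighborhood of $P_i\cup c_i$ together with its complementary disks. The boundary curves of $S_i'$ are nontrivial. Geodesics form no bigons, so $(P_i,c_i)$ is a filling pair on $S_i'$. Remark \ref{mono} and Lemma \ref{count} now give
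\[
V\bigl(X(S_i;P_i,c_i)\bigr)\geq2|P_i|\vo .
\]
This also holds when $P_i$ is empty. Finally, each residue class modulo $n$ contains exactly one $j$ with $1\leq k(j)\leq n$. Hence $\sum_{i=1}^n|P_i|=n$, and $\vol(M)\geq n\vo$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
At least $n-1$ of the cusps come from the link, so Theorem \ref{level} gives the lower bound $(n-1)\vo$. The manifold $\mathbb{W}_n$ is a cycle of $n-1$ copies of the block $A$, with the annuli $h$ joined end to end. The block $A$ is a thickened once-punctured torus with one curve removed from each end, the two curves crossing once \cite{Ag03}. So $\mathbb{W}_n$ is the complement of a level link with $n-1$ components in a once-punctured torus bundle, and it attains the bound.
\end{proof}

\begin{question}
Do $m(n)/n$ and $\sigma(n)/n$ converge to $\frac{10}{3}\vt$ and $\frac{10}{3}$, respectively?
\end{question}

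\end{document}
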